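# The topological complexity of surface braid groups and mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the topological complexity, and all its sequential versions, of the ordered and unordered configuration spaces of every aspherical surface of finite type. This settles the closed surfaces and the Möbius band, which Bianchi and Recio-Mitter left open. We also compute these invariants for all torsion-free finite-index subgroups of mapping class groups and of $\mathrm{Out}(F_n)$.

## 1. Results

For $r\ge2$, let $\mathrm{TC}_r(X)$ be the reduced sectional category of the fibration $X^{[0,1]}\to X^r$ that evaluates a path at $r$ fixed times. Thus $\mathrm{TC}=\mathrm{TC}_2$ is Farber's topological complexity. Put $\mathrm{TC}_r(G)=\mathrm{TC}_r(BG)$, and recall that $\mathrm{TC}_r(G)\le r\,\mathrm{cd}(G)$.

Let $S$ be a closed connected surface with finitely many (possibly no) points removed, other than $S^2$ and $\mathbb{RP}^2$. Write $F(S,n)$ and $C(S,n)$ for its ordered and unordered configuration spaces. Both are aspherical.

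**Previous results.** Ordered configurations on orientable surfaces were treated by cup-length methods in [CF, GGr, GGu]. For unordered configurations, Bianchi and Recio-Mitter [BR] proved that TC is $2n$ for punctured surfaces with $\chi<0$, and $2n-1$ for the annulus. Bianchi [Bia] settled the plane. In the remaining cases, the best general bounds I know are those of [BR]:
$$2n\le \mathrm{TC}(C(S,n))\le 2n+2\quad\text{for closed }S,$$
$$2n-1\le \mathrm{TC}(C(S,n))\le 2n\quad\text{for the Möbius band}.$$
Even the case of one point on the Klein bottle was open until the work of Cohen and Vandembroucq [CV].

**Theorem A.** *Let $X=F(S,n)$ or $C(S,n)$, with $n\ge1$, and let $r\ge2$. Then $\mathrm{TC}_r(X)$ is as follows.*

| $S$ | $d=\mathrm{cd}\,\pi_1X$ | $\mathrm{TC}_r(X)$ |
|---|---|---|
| closed, $\chi<0$ | $n+1$ | $rd$ |
| Klein bottle | $n+1$ | $rd$ |
| torus | $n+1$ | $rd-2$ |
| Möbius band | $n$ | $rd-1$ if $n=1$ or $X=F(S,2)$; otherwise $rd$ |
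| punctured, $\chi<0$ | $n$ | $rd$ |
| annulus | $n$ | $rd-1$ |
| plane, $n\ge2$ | $n-1$ | $rd-1$ |

The new content is in the first four rows, for $n\ge2$: all the unordered cases, and the ordered non-orientable cases. The last three rows come from the same argument and are included for completeness.

Bianchi and Recio-Mitter raised the possibility that the ordered and unordered values always agree. For aspherical surfaces there is exactly one exception. On the Möbius band, $\mathrm{TC}(F(S,2))=3$ and $\mathrm{TC}(C(S,2))=4$.

**Theorem B.** *Let $\Sigma$ be an orientable surface of genus $g$ with $n$ punctures, where $3g-3+n\ge1$. Every torsion-free finite-index subgroup $G\le\mathrm{Mod}(\Sigma)$ satisfies $\mathrm{TC}_r(G)=r\,\mathrm{cd}(G)$. In particular, the moduli space of curves of genus $g\ge2$ with a level-$\ell$ structure, $\ell\ge3$, has topological complexity $8g-10$.*

**Theorem C.** *Let $n\ge3$. Torsion-free finite-index subgroups of $\mathrm{Out}(F_n)$ have $\mathrm{TC}_r=r(2n-3)$. Those of $\mathrm{Aut}(F_n)$ have $\mathrm{TC}_r=r(2n-2)$.*

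Maximality was known for non-elementary torsion-free hyperbolic groups and certain relatively hyperbolic groups [Dr, HL, Li]. It was also known for pure mapping class groups in genus zero [GGr]. The general bound $\mathrm{TC}_r(G)\ge r\,\mathrm{cd}\,G-\max_{h\ne1}\mathrm{cd}\,C_G(h)$ of [EFMO] gives only $(r-1)\,\mathrm{cd}\,G$ for closed $\Sigma$, because a nonseparating twist has a centralizer of full dimension. I know of no earlier computation in genus at least two, or for the groups in Theorem C.

**Method.** Grant, Lupton and Oprea [GLO] proved that $\mathrm{TC}(G)\ge\mathrm{cd}(H_0\times H_1)$ if $H_0$ meets every conjugate of $H_1$ trivially. Jankiewicz and Schreve [JS] produce such pairs in graph braid groups. They find a product of non-abelian free groups of full dimension, and separate two abelian subgroups one free factor at a time.

We apply this idea to modules. Disjointness of conjugates says that the permutation module on $G/H_1$ is free over $H_0$. We replace that module by a dualizing module, and freeness by flatness. The factor-by-factor argument then works for iterated extensions, such as the Fadell–Neuwirth tower. Where flatness fails, we use a dimension count modelled on [Dr], or a mod 2 localization argument.

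## 2. Disjoint conjugates for modules

Coefficients are in $k=\mathbb F_2$ unless indicated. Tensor products are over $k$, with the diagonal action.

Write $\mathrm{fd}_H M$ for the flat dimension of a $kH$-module $M$. Thus $\mathrm{fd}_HM\le q$ exactly when $H_j(H;M\otimes V)=0$ for all $j>q$ and all $V$. Flat dimension is at most $\mathrm{cd}\,H$. It does not increase on passing to a subgroup or on tensoring with another module.

Suppose $\Gamma$ acts on a CW pair $(Y,Y')$, and cell stabilizers fix their cells pointwise. The equivariant homology spectral sequence [Br, VII.7] gives
$$H_j^\Gamma(Y,Y';M)=0\quad\text{if } j>\dim\sigma+\mathrm{fd}_{\Gamma_\sigma}M\text{ for all cells }\sigma\not\subset Y'.\tag{1}$$

We use the following standard facts about a duality group $G$ of dimension $d$, with dualizing module $D=D_G=H^d(G;kG)$. See [Bie, §9] and [Br, VIII.10].

- There are natural isomorphisms $H_{d-j}(G;D\otimes V)\cong H^j(G;V)$ and $H_d(G;V)\cong\mathrm{Hom}_G(D,V)$. Hence $H_d(G;D)\ne0$, and every class in $H_d(G;V)$ comes from $H_d(G;D)$ under some module map $D\to V$.
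- Finite-index subgroups and torsion-free finite-index overgroups of $G$ are duality groups with the same dualizing module.
- If $L$ and $P/L$ are duality groups, so is $P$. Dimensions add, and $D_P\cong D_{P/L}\otimes D_L$ as $P$-modules.
- Central elements act trivially on $D$. Indeed, their left and right actions on $kG$ agree, and the left action is trivial on cohomology.

Now let $G$ be any group, let $\Delta\le G^r$ be the diagonal, and put $\Omega=G^r/\Delta$. The stabilizer of $(1,g_2,\dots,g_r)\Delta$ is the *twisted diagonal*
$$\{(h,g_2hg_2^{-1},\dots,g_rhg_r^{-1}):h\in G\}.$$
It projects injectively to each coordinate.

The fibration defining $\mathrm{TC}_r(G)$ is equivalent to the covering of $BG^r$ with fibre $\Omega$. By Schwarz's criterion [Sc], if $\mathrm{TC}_r(G)<N$, there is a $G^r$-map
$$E(G^r)\longrightarrow J:=\Omega*\cdots*\Omega\qquad(N\text{ factors}).\tag{2}$$
The complex $J$ has dimension $N-1$. Each simplex stabilizer is an intersection of twisted diagonals.

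**Lemma 1.** *Suppose $\mathrm{TC}_r(G)<N$. Let $\Gamma\le G^r$, let $M$ be a $\Gamma$-module, and let $J'\subset J$ be a possibly empty $\Gamma$-subcomplex. Assume that:*

1. *$M$ is flat over $\Gamma_\sigma$ for every simplex $\sigma\not\subset J'$;*
2. *$J'$ has a $\Gamma$-map to a $\Gamma$-CW complex $Y$ whose cells satisfy $\dim\tau+\mathrm{fd}_{\Gamma_\tau}M<N$.*

*Then $H_N(\Gamma;M)=0$.*

*Proof.* The map $H_N^\Gamma(J';M)\to H_N^\Gamma(J;M)$ is onto by (1). The map $H_N^\Gamma(J;M)\to H_N(\Gamma;M)$ is onto because (2) splits it. Their composite factors through $H_N^\Gamma(Y;M)$, which vanishes by (1). ∎

**Proposition 2.** *Let $P\le G$ be a duality group of dimension $d$, and let $Z\le G$ have $H_m(Z)\ne0$. If $D_P$ is flat over $P\cap gZg^{-1}$ for all $g\in G$, then $\mathrm{TC}_r(G)\ge m+(r-1)d$.*

*Proof.* Take $\Gamma=Z\times P^{r-1}$ and the external product $M=k\boxtimes D_P^{\boxtimes(r-1)}$. Put $N=m+(r-1)d$. By the Künneth formula, $H_N(\Gamma;M)\ne0$. The last projection embeds each $\Gamma_\sigma$ in some $P\cap gZg^{-1}$, so $M$ is flat over $\Gamma_\sigma$. Apply Lemma 1 with $J'=\emptyset$. ∎

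The next lemma is our version of the factor-by-factor argument of [JS].

**Lemma 3.** *Let $P=P^0\ge\dots\ge P^q=1$ be normal subgroups of $P$. Suppose each $L_i=P^{i-1}/P^i$ is a finitely generated free group or a closed aspherical surface group. Let $Z\le P$, and let $Z_i$ be the image of $Z\cap P^{i-1}$ in $L_i$. Assume that whenever $Z_i\neq1$, it is cyclic and $L_i$ is non-abelian free. Then $D_P$ is flat over $Z$.*

*Proof.* If $C$ is a cyclic subgroup of a finitely generated non-abelian free group $L$, then
$$H_1(C;D_L\otimes V)=H_1(L;D_L\otimes\mathrm{Ind}_C^LV)=H^0(L;\mathrm{Ind}_C^LV)=0,$$
since $C$ has infinite index. So $D_L$ is flat over $C$.

Now induct on $q$, and put $L=P^{q-1}$. The group $Z\cap L$ acts trivially on $D_{P/L}$, and $D_L$ is flat over it. The Hochschild–Serre spectral sequence therefore collapses to
$$H_j(Z;D_P\otimes V)=H_j\big(Z/(Z\cap L);\,D_{P/L}\otimes(D_L\otimes V)_{Z\cap L}\big).$$
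This vanishes for $j>0$ by induction. ∎

Abelian subgroups of free groups are cyclic, so Proposition 2 and Lemma 3 give the following.

**Corollary 4.** *Suppose $G$ contains $\mathbb Z^d$, and contains a group having a normal series with $d$ factors, all finitely generated non-abelian free. Then $\mathrm{TC}_r(G)\ge rd$. In particular, this holds whenever $F_2^d\le G$.*

**Proof of Theorem C.** Let $x_1,\dots,x_n$ be a basis of $F_n$. Consider the automorphisms that preserve $F_2=\langle x_1,x_2\rangle$ and send $x_i\mapsto u_ix_iv_i$ for $i\ge3$, with $u_i,v_i\in F_2$. They form a group $F_2^{2n-4}\rtimes\mathrm{Aut}(F_2)$. Since $\mathrm{Out}(F_2)$ is virtually free, this group virtually has a series as in Corollary 4 with $2n-2$ factors. The subgroup defined by $u_3=1$ embeds in $\mathrm{Out}(F_n)$ and has one factor fewer.

The automorphisms fixing $x_1$ and sending $x_i\mapsto x_1^{p_i}x_ix_1^{q_i}$ for $i\ge2$ form $\mathbb Z^{2n-2}$. Their image in $\mathrm{Out}(F_n)$ is $\mathbb Z^{2n-3}$.

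These structures pass to finite-index subgroups. The resulting lower bounds are sharp because the virtual cohomological dimensions are $2n-2$ and $2n-3$ [CuV]. ∎

## 3. Clusters

In Sections 3–6, let $X$ be as in Theorem A, and put
$$G=\pi_1X,\qquad P=\pi_1F(S,n),\qquad \Pi=\pi_1S.$$
Let $\rho:P\to\Pi$ record the first strand.

Forgetting points one at a time gives the Fadell–Neuwirth series of $P$, with factors $L_i=\pi_1(S\setminus\{i-1\text{ points}\})$. For $i\ge2$ these are non-abelian free, except that $L_2=\mathbb Z$ for the plane. So $P$ and $G$ are duality groups of the dimension $d$ in the table. Let $D$ be their common dualizing module.

Give $S$ a complete metric with positive injectivity radius. Fix $0<\epsilon_2<\dots<\epsilon_n$ much smaller than that radius. Let $U$ be the space of tuples $(p,v_2,\dots,v_n)$, where the $v_i$ are unit tangent vectors at $p\in S$. Define the *cluster map*
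$$f:U\to F(S,n),\qquad f(p,v_2,\dots,v_n)=\big(p,\exp_p(\epsilon_2v_2),\dots,\exp_p(\epsilon_nv_n)\big).$$

The space $U$ is a torus bundle over $S$. So $A=\pi_1U$ is an extension of $\Pi$ by $Z=\langle t_2,\dots,t_n\rangle\cong\mathbb Z^{n-1}$, where $t_i$ rotates $v_i$.

The braid $f_*t_i$ moves the $i$-th point around the preceding ones. It lies in $P^{i-1}$ and has infinite order in $L_i$. Hence $f_*$ is injective on $Z$, with $Z_1=1$ and $Z_i$ cyclic for $i\ge2$. Since $f_*$ covers the identity of $\Pi$, it is injective on $A$. We regard $A$ as a subgroup of $P$.

**Lemma 5.**

1. *If $S$ is not the plane, $D$ is flat over every $G$-conjugate of $Z$.*
2. *For each $g\in G$ there is $\gamma\in\Pi$ such that $\rho(ghg^{-1})=\gamma\rho(h)\gamma^{-1}$ for all $h\in A$.*

*Proof.* Part 1 follows from Lemma 3, since $D$ is a $G$-module.

For part 2, the homomorphism $h\mapsto\rho(ghg^{-1})$ is induced, up to a change of base path, by one of the coordinate projections $F(S,n)\to S$. All these projections become homotopic after composition with $f$. ∎

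Apply Proposition 2 with $G$ itself as the duality group.

- If $S$ is not the plane, the subgroup $Z$ gives $\mathrm{TC}_r(X)\ge n-1+(r-1)d$. This is $rd-2$ for closed surfaces and $rd-1$ for punctured ones.
- For the plane, Lemma 3 applies to $\langle t_3,\dots,t_n\rangle$. This gives $rd-1$.
- If $\Pi$ is non-abelian free, Lemma 3 applies to the preimage in $A$ of an infinite cyclic subgroup of $\Pi$. That preimage is the group of a closed aspherical $n$-manifold, so it gives $rd$.

The last bound proves Theorem A for punctured surfaces with $\chi<0$.

## 4. Upper bounds and the torus

The following use of symmetry follows ideas of Grant [Gr] and Bianchi [Bia].

**Lemma 6.** *Let a compact torus $T$ of dimension $s$ act on $X$. Suppose there is a $T$-map $X\to T/\Phi$, with $\Phi$ finite, whose fibre is $\Phi$-homotopy equivalent to a countable $\Phi$-CW complex $W$ of dimension at most $d-s$. Suppose every nonempty fixed set $X^H$, $H\le\Phi$, is path connected. Then $\mathrm{TC}_r(X)\le rd-s$.*

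*Proof.* The space $X$ is $T$-homotopy equivalent to $W\times_\Phi T$, so we may assume they are equal. For the diagonal action,
$$X^r/T=\big(W^r\times(T^r/T)\big)/\Phi^r$$
is a CW complex of dimension at most $r(d-s)+(r-1)s=rd-s$.

Let $(x_1,\dots,x_r)\in X^r$ have stabilizer $H$. Join each $x_i$ to $x_1$ in $X^H$ and translate these paths by $T$. This deforms the orbit into the diagonal. So the covering with fibre $\Omega$ has a section over the orbit. By compactness, it has a section over an invariant neighbourhood of the orbit.

The resulting open cover of $X^r/T$ has a refinement consisting of $rd-s+1$ families of pairwise disjoint open sets. Their preimages give the required cover of $X^r$. ∎

We use the equivariant Andreotti–Frankel theorem: a Stein manifold of complex dimension $q$, with a holomorphic action of a finite group $\Phi$, is $\Phi$-homotopy equivalent to a countable $\Phi$-CW complex of dimension at most $q$. This is equivariant Morse theory [Wa] applied to an invariant strictly plurisubharmonic exhaustion.

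**Torus.** Regard $S$ as an elliptic curve, and let $T=S$ act by translations. Summing the points gives a $T$-map $X\to S\cong T/T[n]$.

In the ordered case the fibre is a finite cover of the Stein manifold $F(S\setminus\{0\},n-1)$, via $(x_i)\mapsto(x_i-x_1)_{i\ge2}$. In the unordered case it is a free finite quotient of that cover. In both cases it is Stein of dimension $n-1=d-2$.

For $H\ne1$, the set $X^H$ is empty or is $C(S/H,n/|H|)$, which is connected. Hence $\mathrm{TC}_r(X)=rd-2$.

**Annulus and plane.** Let the circle act by rotations. On $\mathbb C^*$ use $\delta=\prod x_i$. On $\mathbb C$, first retract to configurations with $\sum x_i=0$, and use $\delta=\prod_{i\ne j}(x_i-x_j)$.

The fibre of $\delta/|\delta|$ is equivariantly $\{\delta=1\}\times\mathbb R$, and $\{\delta=1\}$ is a smooth affine variety of dimension $d-1$. For $H\ne1$, a nonempty $X^H$ is $C(\mathbb C^*/H,\lfloor n/|H|\rfloor)$. Hence $\mathrm{TC}_r(X)=rd-1$.

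**The exceptional Möbius cases.** For $n=1$ we have $X\simeq S^1$, so $\mathrm{TC}_r(X)=r-1$. Now write
$$S=\{(y,t)\}\big/\big((y,t+1)\sim(-y,t)\big),\qquad y,t\in\mathbb R.\tag{3}$$
The circle $T=\mathbb R/2\mathbb Z$ acts by translating $t$. Its element $\iota$ of order two acts by $(y,t)\mapsto(-y,t)$.

For $X=F(S,2)$, the $t$-coordinate of the first point is a $T$-map to $T/\langle\iota\rangle$. The shears $(y,t)\mapsto(y+c\cos\pi t,t)$, $c\in\mathbb R$, identify its fibre equivariantly with $\mathbb R\times(S\setminus\{(0,0)\})$. This retracts equivariantly to the graph $\{|y|=1\}\cup\{t=\frac12,\ |y|\le1\}$.

The fixed set $X^\iota=F(S^1,2)$ is connected. Hence $\mathrm{TC}_r(X)=2r-1$.

## 5. Closed surfaces with $\chi<0$

Put $N=r(n+1)$ and suppose $\mathrm{TC}_r(G)<N$. Let $\Gamma=A^{r-1}\times P$ act on $D$ through its last factor. Since $U$ is a closed aspherical $(n+1)$-manifold, $H_N(\Gamma;D)\ne0$.

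Write $\rho:\Gamma\to\Pi^r$ for the product map. Its kernel has cohomological dimension at most $r(n-1)$. By Lemma 5(2), each $\rho(\Gamma_\sigma)$ lies in a twisted diagonal of $\Pi^r$.

Let $J'$ consist of the simplices with $\rho(\Gamma_\sigma)\ne1$. For any other simplex, the first projection of $\Gamma_\sigma$ lies in $Z$. The last projection then embeds $\Gamma_\sigma$ in a conjugate of $Z$, so $D$ is flat over $\Gamma_\sigma$.

Let $Y$ be the graph whose vertices are the twisted diagonals of $\Pi^r$ and their maximal cyclic subgroups, with edges given by inclusion. The group $\Pi^r$ acts on $Y$ by conjugation.

In $\Pi$, the centralizer of a nontrivial element is the unique maximal cyclic subgroup containing it, and that subgroup is self-normalizing. Consequently a nontrivial subgroup $L$ of a twisted diagonal determines a vertex of $Y$.

- If $L$ is noncyclic, take the unique twisted diagonal containing it.
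- If $L$ is cyclic, take the maximal cyclic subgroup containing it in a twisted diagonal. This does not depend on the diagonal chosen, since the conjugating elements are determined up to the centralizer.

This assignment is equivariant and preserves inclusions. Applied to the groups $\rho(\Gamma_\sigma)$, it defines a $\Gamma$-map from the barycentric subdivision of $J'$ to $Y$.

In $\Pi^r$, vertex stabilizers of $Y$ are isomorphic to $\Pi$ or $\mathbb Z^r$, and edge stabilizers are cyclic. So every cell $\tau$ of $Y$ satisfies
$$\dim\tau+\mathrm{cd}\,\Gamma_\tau\le r(n-1)+\max(2,r)=N-r.$$
Lemma 1 gives $H_N(\Gamma;D)=0$, a contradiction. Hence $\mathrm{TC}_r(X)=r(n+1)$.

## 6. The Klein bottle and the Möbius band

Use the flat model (3), with $y\in\mathbb R$ for the Möbius band and $y\in\mathbb R/\mathbb Z$ for the Klein bottle. Exclude the two Möbius cases treated in Section 4. The circle $T=\mathbb R/2\mathbb Z$ acts on $X$, and its orbits represent a central element $z\in G$.

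### Step 1. Two non-conjugate square roots of $z$

For the Klein bottle let $K=U$. For the Möbius band let $K$ be the part of $U$ over the core circle, a deformation retract of $U$.

Measure the angle $\theta_i$ of $v_i$ from the $t$-direction. Then $K$ is the mapping torus of $-1$ on a torus of dimension $m=d-1$. The coordinates on that torus are the $\theta_i$, together with $y$ in the Klein case. The cluster map $f:K\to X$ is $T$-equivariant.

Let $p\in K$ have all coordinates zero. We choose a second $T$-equivariant, $\pi_1$-injective map $f':K\to X$, and an $\iota$-fixed point $p'$ that differs from $p$ in one coordinate.

- *Klein bottle.* Take $f'=f$ and $y(p')=\frac12$.
- *Möbius band, ordered, $n\ge3$.* Take $f'=f$ and $\theta_2(p')=\pi$. This changes the cyclic order of the points on the core.
- *Möbius band, unordered, $n\ge2$.* Define $f'$ by replacing the first two points with the unordered pair at distance $\epsilon_2$ from the centre, in directions $\theta_2/2$ and $\theta_2/2+\pi$. Its composite with the double cover $\theta_2\mapsto2\theta_2$ is homotopic to $f$. Since $\pi_1K$ is torsion-free, $f'$ is $\pi_1$-injective. Take $\theta_2(p')=\pi$, so that two points of $f'(p')$ lie off the core.

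The number of points on each $\iota$-fixed circle of $S$ is locally constant on $X^\iota$. In the ordered case, so is their cyclic order. Thus $f(p)$ and $f'(p')$ lie in different components of $X^\iota$.

Let $A'=f'_*\pi_1K\le G$, with $A'=A$ when $f'=f$. The half-orbits through $p$ and $p'$ give elements $x\in A$ and $x'\in A'$ such that
$$A=\mathbb Z^m\rtimes\langle x\rangle,\qquad A'=\mathbb Z^m\rtimes\langle x'\rangle,\qquad x^2=x'^2=z.$$
Both $x$ and $x'$ act on their lattices by $-1$.

*The elements $x$ and $x'$ are not conjugate in $G$.* To see this, lift the circle action to a flow $\varphi_t$ on the contractible manifold $\widetilde X$. The flow commutes with deck transformations, and $\varphi_2=z$. By Smith theory, the involution $x^{-1}\varphi_1$ has connected fixed set. The image of that set in $X^\iota$ contains $f(p)$ and depends only on the conjugacy class of $x$. The corresponding image for $x'$ contains $f'(p')$, so the two images differ.

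### Step 2. A nonzero pairing

Put $N=rd$ and suppose $\mathrm{TC}_r(G)<N$. The central element $\zeta=(z,\dots,z)$ acts trivially on $J$. Define
$$\Gamma=A^{r-1}\times G,\qquad \Gamma_1=A^{r-1}\times A',\qquad Q=\Gamma/\langle\zeta\rangle,\qquad Q_1=\Gamma_1/\langle\zeta\rangle.$$

The space $B\Gamma_1=K^r$ is a closed $N$-manifold. Let $c\in H_N^{Q_1}(J)$ be the image of its fundamental class under (2) and $\Gamma_1\to Q_1$.

Let $e_i\in H^1(Q_1)$ record, modulo 2, the exponent of $x$ or $x'$ in the $i$-th coordinate. Put $w=e_1$ and $s=e_1+e_r$. The class $w$ is defined on all of $Q$.

The group $Q_1$ acts on $\mathbb R^{rm}$. Each lattice translates its own factor, and $x$ or $x'$ acts on that factor by $-1$. Let $O=\mathbb Z^{rm}$ be the orbit of $0$. Let $u\in H^{rm}(Q_1)$ be the image of the Thom class in $H^{rm}_{Q_1}(\mathbb R^{rm},\mathbb R^{rm}\setminus O)$.

The manifold $B\Gamma_1$ is a torus bundle over $(S^1)^r$. On it, $u$ is Poincaré dual to the zero section, and the $e_i$ are pulled back from the base circles. In particular $e_1^2=0$ there. Therefore
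$$\langle u\,e_1\cdots e_{r-1}\,s,\ c\rangle=\langle u\,e_1\cdots e_r,\ [B\Gamma_1]\rangle=1.\tag{4}$$
We will show that this pairing is also zero.

### Step 3. The class $w^Nu$ vanishes in $H^*_{Q_1}(J)$

Summing the $t$-coordinates gives a homomorphism $G\to\mathbb Z$. On $A$ and $A'$ it equals $n$ times the exponent of $x$ or $x'$. So an element of $\Gamma_1$ that lies in a twisted diagonal has the same exponent in every coordinate.

If that element also fixes $0\in O$, it is a power of $(x,\dots,x,x')$. The power is even, since $x$ and $x'$ are not conjugate and $z$ is central. Thus $Q_1$ acts freely on the $(N-1)$-dimensional complex $J\times O$, and so $w^N=0$ in $H^*_{Q_1}(J\times O)$.

The Thom isomorphism gives an $H^*(Q_1)$-linear map
$$H^*_{Q_1}(J\times O)\to H^{*+rm}_{Q_1}(J\times\mathbb R^{rm})=H^{*+rm}_{Q_1}(J)$$
that sends $1$ to $u$. Hence $w^Nu=0$ on $J$.

### Step 4. Divisibility of $c$

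Call an element of $\Gamma$ *special* if its first coordinate lies in $\mathbb Z^m\times\langle z\rangle$ but not in $Z\times\langle z\rangle$. Both subgroups are normal in $A$. So the simplices fixed by some special element form a $Q$-subcomplex $J'\subset J$. For the Möbius band, $Z=\mathbb Z^m$ and $J'$ is empty.

*We claim that the image of $c$ in $H_N^{Q_1}(J,J')$ equals $w^N\cap c'$ for some $c'\in H_{2N}^{Q_1}(J,J')$.*

Since $z$ acts trivially on $D$, the last coordinate makes $D$ a $Q$-module. Let $Q_+=\ker w\le Q$.

Take $\sigma\not\subset J'$. The first projection embeds $\Gamma_\sigma\cap\ker w$ in $Z\times\langle z\rangle$. Since this stabilizer contains $\zeta$, it equals $H\times\langle\zeta\rangle$, where $H$ has first projection in $Z$. Thus $(Q_+)_\sigma\cong H$, and the last projection embeds $H$ in a conjugate of $Z$. By Lemma 5(1) and (1),
$$H_j^{Q_+}(J,J';D)=0\qquad(j\ge N).$$

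The Gysin sequence of the double cover,
$$H^Q_{j+1}(J,J';D)\xrightarrow{\ w\cap\ }H^Q_j(J,J';D)\longrightarrow H_j^{Q_+}(J,J';D),$$
now shows that every class in $H_N^Q(J,J';D)$ is divisible by $w^N$.

The fundamental class in $H_d(A')=H_d(G;k[G/A'])$ comes from $H_d(G;D)$ under a module map $D\to k[G/A']$. So $[B\Gamma_1]$ comes from $H_N(\Gamma;D)$. By naturality, the image of $c$ lies in the image of
$$H_N^Q(J,J';D)\to H_N^Q(J,J';k[Q/Q_1])=H_N^{Q_1}(J,J').$$
This map commutes with $w\cap$, which proves the claim.

### Step 5. The class $s$ vanishes on $J'$

Only the Klein bottle needs an argument, and there $A'=A$. Write $\Pi=\langle b\rangle\rtimes\langle a\rangle$ with $a=\rho(x)$.

Suppose a special element $(h_1,\dots,h_r)$ fixes a vertex $\omega$. Then $\rho(h_1)=b^ia^{2j}$ with $i\ne0$. By Lemma 5(2), $\rho(h_r)=b^{\eta i}a^{2j}$ for a sign $\eta=\eta(\omega)$ that depends only on $\omega$.

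All vertices of a simplex of $J'$ are fixed by one special element, so they have the same sign. Thus $\eta:J'\to\{\pm1\}$ is locally constant. Conjugation by $a$ inverts $b$, so $q\in Q_1$ multiplies $\eta$ by $(-1)^{s(q)}$. Hence $\eta$ trivializes the double cover classified by $s$, and $s=0$ in $H^1_{Q_1}(J')$.

### Conclusion

Lift $s$ to $\tilde s\in H^1_{Q_1}(J,J')$. By Steps 4 and 3, the pairing in (4) equals
$$\langle u\,e_1\cdots e_{r-1}\tilde s,\ w^N\cap c'\rangle=\langle (w^Nu)\,e_1\cdots e_{r-1}\tilde s,\ c'\rangle=0.$$
This contradiction gives $\mathrm{TC}_r(X)=rd$ and completes the proof of Theorem A. ∎

## 7. Mapping class groups

Let $G$ be as in Theorem B. Put $d=\mathrm{cd}\,G$ and $\xi=3g-3+n$. If $\xi=1$, then $G$ is non-abelian free and Corollary 4 applies. So assume $\xi\ge2$.

A *curve* is an isotopy class of essential non-peripheral simple closed curves. Curves are *disjoint* if their intersection number is zero. The curve complex $\mathcal C$ has dimension $\xi-1$.

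By Harer [Ha], $G$ is a duality group with $d\ge\xi$. The reduced homology of $\mathcal C$ is concentrated in degree $2\xi-d-1$, where it is the dualizing module $D$.

Let $G_0\le G$ be the finite-index subgroup acting trivially on $H_1(\Sigma;\mathbb Z/3)$. We use the following results from [Iv, MP]. An element of $G_0$ that preserves a simplex of $\mathcal C$ fixes its vertices. Every nontrivial $H\le G_0$ has exactly one of three types.

- **(R)** $H$ fixes a curve. Then the $H$-fixed curves that are disjoint from all $H$-fixed curves form a nonempty simplex $\kappa(H)$, the canonical reduction system.
- **(P)** $H$ is generated by a pseudo-Anosov element. Its *axis*, the pair of invariant projective foliations, has cyclic stabilizer in $G_0$.
- **(I)** $H$ contains two independent pseudo-Anosov elements. Its centralizer in $\mathrm{Mod}(\Sigma)$ is then finite, so its centralizer in $G$ is trivial.

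The next lemma replaces Lemma 3.

**Lemma 7.** *If $H\le G_0$ fixes a curve $\alpha$, then $\mathrm{fd}_HD\le d-\xi$.*

*Proof.* For a simplex $\tau$, let $\mathcal K_\tau$ be the full subcomplex on the curves disjoint from both $\alpha$ and $\tau$. Let $\mathcal N\subset\mathcal C$ consist of the simplices with $\mathcal K_\tau\ne\emptyset$. These are the $\tau$ for which $\alpha\cup\tau$ does not fill $\Sigma$.

For $\tau\in\mathcal N$, the complex $\mathcal K_\tau$ is a cone. If a curve of $\tau$ is disjoint from $\alpha$, that curve is a cone point. Otherwise $\alpha\cup\tau$, in minimal position, is connected and fills a proper subsurface. An essential boundary curve of that subsurface is then a cone point.

Relate $\tau\in\mathcal N$ to a simplex $\nu$ of the closed star $\mathrm{st}(\alpha)$ when $\tau\cup\nu$ is a simplex. This relation is closed under taking faces. Its fibre over $\tau$ is $\mathcal K_\tau$, and its fibre over $\nu$ is $\mathrm{st}(\nu)$. All fibres are contractible, so Quillen's relation lemma [Qu, §1] gives $\mathcal N\simeq\mathrm{st}(\alpha)$. Thus $\mathcal N$ is contractible.

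A filling system has finite stabilizer, and $H$ is torsion-free. So $H$ acts freely on the simplices outside $\mathcal N$. Hence $C_*=C_*(\mathcal C,\mathcal N)$ is a complex of free $kH$-modules in degrees $0,\dots,\xi-1$. Its only homology is $D$, in degree $q=2\xi-d-1$.

Exactness below degree $q$ makes $\ker\partial_q$ projective. Therefore
$$0\to C_{\xi-1}\to\dots\to C_{q+1}\to\ker\partial_q\to D\to0$$
is a projective resolution of length $\xi-1-q=d-\xi$. ∎

**Proof of Theorem B.** Put $N=rd$ and suppose $\mathrm{TC}_r(G)<N$. Take $\Gamma=G_0^r$ and $M=D^{\boxtimes r}$, so that $H_N(\Gamma;M)\ne0$. Let $J'\subset J$ consist of the simplices with nontrivial stabilizer in $\Gamma$. The first condition of Lemma 1 then holds.

Let $\mathcal A$ be the discrete set of axes of pseudo-Anosov elements of $G_0$. Consider the join
$$Y=\Omega*(\mathcal C\sqcup\mathcal A),$$
where $\Gamma$ acts on $\mathcal C\sqcup\mathcal A$ through its first coordinate.

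For $\sigma\in J'$, let $H_\sigma\ne1$ be the first projection of $\Gamma_\sigma$. Give $\sigma$ a label in $Y$ according to the type of $H_\sigma$.

- In type (R), the label is $\kappa(H_\sigma)$.
- In type (P), it is the axis of $H_\sigma$.
- In type (I), it is the point of $\Omega$ fixed by $\Gamma_\sigma$. This point is unique because $C_G(H_\sigma)=1$.

Along a chain of simplices the stabilizers are nested, and the labels span a simplex of $Y$. Indeed, nested stabilizers of type (I) have the same label, as do those of type (P). Types (R) and (P) cannot occur in one chain. If $H\le H'$ both have type (R), the curves of $\kappa(H')$ are $H$-fixed, and so are disjoint from $\kappa(H)$.

Sending a chain to the span of its labels is equivariant and preserves inclusion. It therefore defines a $\Gamma$-map from the second barycentric subdivision of $J'$ to $Y$.

It remains to check the dimension condition. Let $\omega\in\Omega$, let $\lambda\in\mathcal A$, and let $\tau$ be a simplex of $\mathcal C$. The stabilizer of any cell containing $\omega$ embeds in $G_0$ by the first projection. Using Lemma 7 in the last two rows, we obtain these bounds.

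| Cell | Bound on dimension plus flat dimension of $M$ over the stabilizer |
|---|---|
| $\omega$ | $d$ |
| $\lambda$ | $1+(r-1)d$ |
| $\omega*\lambda$ | $2$ |
| $\tau$ | $(\xi-1)+(d-\xi)+(r-1)d=rd-1$ |
| $\omega*\tau$ | $\xi+(d-\xi)=d$ |

Since $r,d\ge2$, every entry is less than $N$. Lemma 1 gives $H_N(\Gamma;M)=0$, a contradiction. Hence $\mathrm{TC}_r(G)=rd$. For closed $\Sigma$, Harer's value $d=4g-5$ gives the statement about moduli space. ∎
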